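\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\title{Radial Self-Similar Flows of Relativistic Polyatomic Gases:\\
Uniqueness without Convexity and the Critical Velocity for Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the relativistic Euler equations in two and three dimensions for a uniform gas released with constant radial velocity $u_0$. For the generalized Synge energy with an arbitrary density of internal states, which need not be genuinely nonlinear, we prove that there is exactly one radial self-similar solution satisfying Liu's condition. A single critical velocity separates the flows with a core at rest from those with an expanding vacuum. For gases with any number $D\ge3$ of degrees of freedom we prove more. The solution is unique among all bounded measurable radial self-similar entropy solutions. It is unique among all bounded renormalized entropy solutions, without symmetry or self-similarity, if and only if $u_0\ge0$. The spherical piston problem has a unique self-similar solution for these gases as well. The results extend and sharpen a theorem of Ruggeri, Thein and Xiao for $D=3$ and $D=5$.
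\end{abstract}

\section{Introduction}
A uniform gas that moves towards or away from a point with constant speed gives one of the simplest multidimensional Riemann problems. Inward motion produces a reflected shock, and fast outward motion empties the centre. In relativity the outcome depends on the equation of state over the whole range of temperatures.

Kinetic theory provides this equation of state. Synge \cite{Synge} obtained it for monatomic gases. Pennisi and Ruggeri \cite{PR} generalized it to molecules with a prescribed density of internal states. The planar Riemann problem for monatomic and diatomic gases was solved by Ruggeri, Xiao and Zhao \cite{RXZ}.

Radial flows depending only on $r/t$ go back to Taylor's expanding sphere \cite{Taylor}. Zhang and Zheng \cite{ZZ} treated the axisymmetric initial value problem for classical polytropic gases, and Lai \cite{Lai} treated the relativistic equations with classical constitutive laws. For the classical isentropic system, Chen and Lai \cite{ChenLai} proved existence for convex pressure laws and for two types of non-convex ones. Uniqueness for Taylor's problem in a classical polytropic gas is proved in \cite[Prop.~2.1]{HWY}.

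The closest work is that of Ruggeri, Thein and Xiao \cite[Thm.~1]{RTX}, who solve the radial problem for the monatomic and diatomic Synge energies. Their proof rests on the inequality $e_{pp}<0$, which they derive from estimates on Bessel functions. Their uniqueness argument compares flows made of a smooth arc, one shock and a state at rest. For outward motion they find a core at rest when $u_0$ is small, a vacuum when $u_0$ is large, and an intermediate regime whose extent is not determined.

We improve this theorem in three respects.
\begin{itemize}
\item Existence and uniqueness of the admissible self-similar solution hold for every density of internal states. No convexity is assumed, and the number of shocks is not restricted (Theorem~\ref{thm:main}).
\item In the same generality, the intermediate regime contains at most one value of $u_0$, and the speed of the vacuum front increases strictly with $u_0$ (Theorem~\ref{thm:main}).
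\item For every $D\ge3$ no regularity of the profile has to be assumed (Theorem~\ref{thm:convex}). Symmetry and self-similarity can be dropped from the uniqueness statement exactly when $u_0\ge0$ (Theorem~\ref{thm:all}).
\end{itemize}

The main tool is the identity \eqref{key}, valid for every gas with $p=\rho T$. It yields a rule that selects the state on each ray from the fluxes through that ray. The resulting discontinuous ODE is solved by transversality, in the spirit of Bressan \cite{Bressan}. Measurable self-similar profiles of small amplitude were studied in one dimension by Elling and Roberts \cite{ER}. The uniqueness part of Theorem~\ref{thm:all} is a relative energy argument in the tradition of \cite{Dafermos,DiPerna}. Such arguments were applied to planar rarefaction waves in \cite{ChenChen} and to one-dimensional relativistic flow in \cite{ChenLi}; the use of the minimum entropy principle follows Feireisl, Kreml and Vasseur \cite{FKV}. The non-uniqueness part inserts solutions of De Lellis and Sz\'ekelyhidi \cite{DLS} behind the shock, as was done for planar shocks in \cite{CDK,KKMM}.

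Sections~\ref{sec:eq}--\ref{sec:rad} contain the equations, the constitutive laws and the self-similar reduction. Section~\ref{sec:main} states and proves the main result. Section~\ref{sec:all} treats solutions without symmetry, and Section~\ref{sec:piston} the piston problem. The appendices contain the estimates on the Synge energies and two auxiliary proofs.

\section{Governing Equations}\label{sec:eq}
We choose units in which the speed of light, the rest mass and the Boltzmann constant equal $1$. The space dimension is $d\in\{2,3\}$ and the metric is $g=\mathrm{diag}(1,-1,\dots,-1)$. The equations are
\begin{equation}\label{euler}
\partial_\alpha V^\alpha=0,\quad \partial_\alpha T^{\alpha\beta}=0,\qquad
V^\alpha=\rho U^\alpha,\quad T^{\alpha\beta}=(e+p)U^\alpha U^\beta-pg^{\alpha\beta},
\end{equation}
with $U^\alpha=\Gamma(1,\mathbf v)$ and $\Gamma=(1-|\mathbf v|^2)^{-1/2}$. We write $T$ for the temperature, $\eta$ for the specific entropy and $r=|\mathbf x|$. The initial data are
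\begin{equation}\label{data}
(\rho,\mathbf v,T)(0,\mathbf x)=(\rho_0,\,u_0\mathbf x/r,\,T_0),\qquad \rho_0,T_0>0,\quad |u_0|<1,
\end{equation}
and $\eta_0$ is their entropy.

\begin{definition}
A \emph{weak solution} is a measurable triple $\rho\ge0$, $\mathbf v$, $T>0$ on $(0,\infty)\times\R^d$, with $\rho,T,\Gamma$ bounded, that satisfies \eqref{euler}--\eqref{data} in distributions. All states with $\rho=0$ are identified. It is an \emph{entropy solution} if $\rho\eta$ is integrable on bounded sets and
\begin{equation}\label{entropy}
\iint \chi(\eta-\eta_0)\,V^\alpha\partial_\alpha\varphi\,\dd\mathbf x\,\dd t\le0
\qquad\text{for all }0\le\varphi\in C_c^\infty([0,\infty)\times\R^d)
\end{equation}
with $\chi(z)=z$. It is \emph{renormalized} if \eqref{entropy} holds for all non-decreasing Lipschitz $\chi$ with $\chi(0)=0$.
\end{definition}

The equations hold across the axis $r=0$, so no boundary condition is needed there. The choice $\chi(z)=\min(z,0)$, $\varphi=(R-2t-r)_+$ shows that renormalized solutions obey the minimum principle
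\begin{equation}\label{min}
\eta\ge\eta_0\quad\text{a.e. on }\{\rho>0\}.
\end{equation}

\section{Constitutive equations and Synge energy for polyatomic gases}\label{sec:eos}
A \emph{density of internal states} is a positive measure $\mu$ on $[0,\infty)$ with $0\in\operatorname{supp}\mu$ and $\int e^{-\gamma\mathcal I}\dd\mu(\mathcal I)<\infty$ for all $\gamma>0$. With $\gamma=1/T$ and $\gamma^*=\gamma(1+\mathcal I)$, the equations of state of \cite{PR} can be written as
\begin{equation}\label{eos}
p=\rho T,\qquad e=\rho\,\Phi(T),
\end{equation}
\begin{equation}\label{synge}
\Phi=-\frac{\dd\ln Z}{\dd\gamma},\qquad Z(\gamma)=\int\frac{K_2(\gamma^*)}{\gamma^*}\,\dd\mu(\mathcal I),
\end{equation}
where $K_2$ is the modified Bessel function. A gas with $D>3$ degrees of freedom has $\dd\mu=\mathcal I^a\dd\mathcal I$ with $a=(D-5)/2$. The monatomic gas, $D=3$, has $\mu=\delta_0$.

For any law of the form \eqref{eos} put
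\[
f=\frac{e+p}\rho=\Phi+T,\qquad c_v=\Phi',\qquad c_p=c_v+1,\qquad \eta=\int_1^T\frac{c_v}{T}\,\dd T-\ln\rho .
\]
Along an isentrope,
\begin{equation}\label{isen}
\dd p=\rho\,\dd f,\quad \dd\ln\rho=e_p\,\dd\ln f,\quad \dd(\rho/f)=\kappa\,\dd p,
\qquad e_p=\frac{c_vf}{c_pT},\quad \kappa=\frac{e_p-1}{f^2}.
\end{equation}
Here $e_p=(\partial e/\partial p)_\eta$ is the inverse square of the sound speed. Our proofs use only \eqref{eos} and the following properties.
\begin{itemize}
\item[(H)] $\Phi\in C^\infty(0,\infty)$, $\Phi(0+)=1$, $\inf c_v>0$ and $\inf e_p>1$.
\item[(C)] $\kappa$ is non-increasing in $T$; equivalently, $(e+p)e_{pp}\le2(e_p-1)$.
\end{itemize}
Property (H) is assumed throughout, and (C) only where stated. Under (H), $e_p\to\infty$ as $T\to0$, and $T$ is an increasing function $T(f)$ of $f\in(1,\infty)$. We set $T(f)=T'(f)=0$ for $f\le1$, so that $0\le T'(f)<1$.

\begin{proposition}\label{prop:eos}
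The energy \eqref{synge} satisfies \textup{(H)} for every density of internal states. For every real $D\ge3$ it also satisfies \textup{(C)}, and $c_v$ is bounded.
\end{proposition}

The proof is in Appendix~\ref{app:eos}, together with a measure $\mu$ for which even genuine nonlinearity fails.

We compare two states by means of the current
\begin{equation}\label{J}
J^\alpha=T^{\alpha\beta}\bar X_\beta-\bar f^{\,2}V^\alpha+\bar p\bar X^\alpha
=(T^{\alpha\beta}-\bar T^{\alpha\beta})\bar X_\beta-\bar f^{\,2}(V^\alpha-\bar V^\alpha),\qquad X^\alpha=fU^\alpha .
\end{equation}
If the barred state is the vacuum, we take $\bar f=1$ and any four-velocity $\bar U$.

\begin{lemma}\label{lem:J}
Suppose that the two states differ, and that either one of them is the vacuum or $\eta\ge\bar\eta$. Then $J$ is timelike and future directed.
\end{lemma}

The proof is in Appendix~\ref{app:aux}.

\section{Radial symmetry and self-similarity}\label{sec:rad}
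For radial flows, $\mathbf v=u\,\mathbf x/r$, let $E=f\Gamma$, $M=f\Gamma u$ and
\[
\mathbf U=\rho\Gamma(1,M,E)-(0,0,p),\qquad \mathbf F_c=\rho\Gamma u(1,M,E),\qquad \mathbf F=\mathbf F_c+(0,p,0).
\]
Then \eqref{euler} reads $\mathbf U_t+\mathbf F_r=-(d-1)\mathbf F_c/r$. By a \emph{self-similar} solution we always mean a radial one that depends only on $s=t/r$, or equivalently on $\xi=1/s$. Left and right limits, marked $-$ and $+$, refer to $\xi$, and ``inward'' means decreasing $\xi$.

Since $d\ge2$, the axis is negligible for bounded fields. Hence a bounded profile is a weak solution if and only if $\mathbf G=\mathbf U-s\mathbf F$ is Lipschitz on $[0,\infty)$ and
\begin{equation}\label{G}
\mathbf G_s=-\mathbf F-(d-1)\mathbf F_c,\qquad \mathbf G(0)=\mathbf U_0 .
\end{equation}
The function $\m=\xi^dG_1=\xi^{d-1}\rho\Gamma(\xi-u)$ vanishes at $\xi=0$ and satisfies $\m_\xi=d\,\xi^{d-1}\rho\Gamma$. So there is $\xi_v\ge0$ such that $\rho=0$ for $\xi<\xi_v$, and
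\begin{equation}\label{mass}
\m(\xi_v)=0;\qquad \m>0,\quad u<\xi,\quad (\ln\m)_\xi=\frac d{\xi-u}\quad\text{for }\xi>\xi_v .
\end{equation}

\begin{lemma}\label{lem:min}
Every radial entropy solution satisfies \eqref{min}. A self-similar weak solution is an entropy solution if and only if $\eta\ge\eta_0$ and $\eta$ is non-increasing on $(\xi_v,\infty)$. It is then renormalized, and on each compact subinterval of $0\le s<1/\xi_v$ it takes values in a compact set of states with $\rho,T>0$.
\end{lemma}

This is also proved in Appendix~\ref{app:aux}. Smooth profiles with $u<\xi$ are isentropic and solve
\begin{equation}\label{ode}
E_s=-\frac{(d-1)M}{n},\qquad M_s=sE_s,\qquad n=\kappa L^2+1-s^2,\qquad L=E-sM,
\end{equation}
where $f^2=E^2-M^2$. This is the ODE system of \cite{RTX}, whose denominator is $n/\Gamma^2$. With the rapidity $\theta=\operatorname{artanh}u$ it gives
\begin{equation}\label{ode2}
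ff_s=LE_s,\qquad f^2\theta_s=(sE-M)E_s .
\end{equation}
A state with $L>0$ is \emph{supersonic}, \emph{sonic} or \emph{subsonic} according as $n>0$, $n=0$ or $n<0$. If it is not sonic, then $\xi$ is not a characteristic speed, so the state is locally a smooth function of $(s,\mathbf G)$. By \eqref{G}, a profile with such a one-sided limit is smooth nearby on that side and solves \eqref{ode} there.

\subsection{Variables inside the light cone}
For $s>1$ write $\xi=\tanh\zeta$ and $w=\zeta-\theta$, and let a prime on a function of $\zeta$ denote $\dd/\dd\zeta$. For $\xi>\xi_v$ we have $w>0$, and we define
\[
j=\rho\sinh w,\qquad \psi=f\cosh w,\qquad q=\frac T{\sinh w},\qquad \Pi=f\sinh w+q .
\]
Then $(j,j\psi,j\Pi)=\sinh\zeta\,(G_1,\ G_3\cosh\zeta-G_2\sinh\zeta,\ G_3\sinh\zeta-G_2\cosh\zeta)$. Thus $j,\psi,\Pi$ are locally Lipschitz, and their continuity expresses the jump conditions. By differentiation, \eqref{G} is equivalent to
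\begin{equation}\label{sys}
\frac{j'}j=d\coth w-(d-1)\coth\zeta,\qquad \psi'=\psi\tanh w,\qquad \Pi'=\psi-q\,\frac{j'}j .
\end{equation}
The states with given $(j,\psi,\Pi)$ correspond to the roots $w>0$, $\cosh w<\psi$, of $\cP(\psi,w)=\Pi$, where
\begin{equation}\label{P}
\cP(\psi,w)=\psi\tanh w+\frac{T(\psi/\cosh w)}{\sinh w},\qquad
\cP_w=\frac{T\,\cS}{\cosh w\sinh^2w},\qquad \cS=(e_p-1)\sinh^2w-1 .
\end{equation}
Note that $n=(s^2-1)\cS$. The function $\cP$ is defined for all $w>0$. It is strictly increasing where $\psi/\cosh w$ is close to $1$ or smaller, and also where $\coth^2w<\inf e_p$.

The definition of $\eta$ gives
\begin{equation}\label{gibbs}
T\,\dd\eta=\cosh w\,\dd\psi-\sinh w\,\dd\Pi-T\,\dd\ln j .
\end{equation}
At fixed $(j,\psi)$ this says $\eta_w=-\cP_w/q$, and $1/q$ increases strictly with $w$. Integrating by parts, we find at a jump
\begin{equation}\label{etajump}
\eta_--\eta_+=\int_{w_+}^{w_-}\bigl(\cP(\psi,w)-\Pi\bigr)\,\dd(1/q).
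\end{equation}
For a constant $k<\zeta$ define
\[
H_k(\zeta)=\Pi(\zeta)-\cP\bigl(\psi(\zeta),\zeta-k\bigr).
\]
It vanishes when $k$ is the rapidity of the fluid on the ray $\zeta$.

\begin{definition}
A self-similar entropy solution is \emph{admissible} if its profile has one-sided limits at every point of $(\xi_v,\infty)$ and each jump satisfies
\begin{equation}\label{E}\tag{E}
(\theta_--\theta_+)\,H_k\ge0\qquad\text{for all $k$ between $\theta_+$ and $\theta_-$.}
\end{equation}
\end{definition}

Jumps occur only for $s>1$ (Lemma~\ref{lem:outer}), and \eqref{E} is Liu's condition \cite{Liu} (Remark~\ref{rem:liu}). We normalize admissible profiles to be left-continuous.

\section{Main result and proof for the radially symmetric case}\label{sec:main}

\begin{theorem}\label{thm:main}
Consider the energy \eqref{synge} with any density of internal states, or more generally any gas \eqref{eos} with property \textup{(H)}. For all data \eqref{data} there is exactly one admissible self-similar solution. Moreover, there is a critical velocity $u_*=u_*(T_0,d)\in(0,1]$ with the following properties.
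\begin{itemize}
\item If $-1<u_0<u_*$, there is no vacuum, and the gas is in a constant state of rest in a cone $r<\bar\xi t$ with $\bar\xi>0$.
\item If $u_0=u_*$, the density is positive for $r>0$ and tends to zero as $r/t\to0$.
\item If $u_0>u_*$, a vacuum fills a cone $r<\bar\xi t$, and $\bar\xi\in(0,1)$ increases strictly with $u_0$.
\end{itemize}
One has $u_*<1$ whenever $\int_0^1c_vT^{-1/2}\dd T<\infty$, in particular for every $D\ge3$.
\end{theorem}

\begin{theorem}\label{thm:convex}
Assume also \textup{(C)}, as is the case for every $D\ge3$. Then the solution of Theorem~\ref{thm:main} is the only self-similar entropy solution. For $u_0\ge0$ it is continuous and isentropic. For $u_0<0$ it has exactly one shock, which bounds the state at rest.
\end{theorem}

Subsection~\ref{ss:outer} deals with $s\le1$. Subsection~\ref{ss:select} derives the selection rule for $s>1$, which gives existence and uniqueness in Subsection~\ref{ss:exist}. The critical velocity is obtained in Subsection~\ref{ss:crit}, and Theorem~\ref{thm:convex} is proved in Subsection~\ref{ss:convex}.

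\subsection{The case $s\in[0,1]$}\label{ss:outer}
\begin{lemma}\label{lem:outer}
The solution of \eqref{ode} with the data \eqref{data} exists, without vacuum, slightly beyond $s=1$. Every self-similar entropy solution agrees with it on a neighbourhood of $[0,1]$.
\end{lemma}
\begin{proof}
For $s\le1$ we have $n>0$, so $M$ keeps its sign and $|M|$ does not increase. As $\Gamma|u|\le|M|$, the speed stays away from $1$. Hence $n\ge(e_p-1)(1-|u|)^2\ge c\,e_p$ with $c>0$. It follows that $E_s$ and $(\ln\rho)_s=e_pLE_s/f^2$ are bounded, which proves existence.

If two states have the same $\mathbf G$, then $J^0=sJ^r$ by \eqref{J}. By Lemma~\ref{lem:J}, $\mathbf G$ therefore determines the state when $s\le1$. With the compactness in Lemma~\ref{lem:min}, any entropy profile is continuous at each $s\le1$ with $s<1/\xi_v$, and it equals the initial state at $s=0$. So it solves \eqref{ode}. Since $\m>0$ along this solution up to $s=1$, we have $\xi_v<1$.
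\end{proof}

We call this the \emph{outer solution}, and we write $\xi_v=\tanh\zeta_v$.

\subsection{The case $s>1$: a selection rule}\label{ss:select}
\begin{lemma}\label{lem:key}
Let $w_k=\zeta-k$, $f_k=\psi/\cosh w_k$, $q_k=T(f_k)/\sinh w_k$ and
\[
b_k=\tanh w_k+\frac{T'(f_k)}{\sinh w_k\cosh w_k}\in(0,\coth w_k).
\]
Every solution of \eqref{sys} satisfies, almost everywhere,
\begin{equation}\label{key}
H_k'+b_kH_k=(\coth w_k-b_k)(q_k-q)+q(\coth w_k-\coth w)+(d-1)q(\coth\zeta-\coth w).
\end{equation}
If $\theta\ne0$ and $k$ lies in the closed interval between $0$ and $\theta$, the right-hand side has the strict sign of $-\theta$.
\end{lemma}
\begin{proof}
From $f_k'=f_k(\tanh w-\tanh w_k)$ we get
\[
(\psi\tanh w_k+q_k)'=\psi-q_k\coth w_k+b_k\,\psi(\tanh w-\tanh w_k).
\]
Subtract this from the equation for $\Pi'$ and use $\psi(\tanh w-\tanh w_k)=H_k+q_k-q$. This gives \eqref{key}. The first two terms on its right have the sign of $k-\theta$, and the last has the sign of $-\theta$.
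\end{proof}

\begin{remark}\label{rem:liu}
The constant state on the right of a jump solves \eqref{sys} with $d=1$. For this solution, the zeros of $\zeta\mapsto H_k(\zeta)$ with $f_k>1$ are the rapidities of the jumps that join it to a state of rapidity $k$. The function $(k-\theta_+)H_k$ tends to $-\infty$ as $\zeta\downarrow\max(k,\theta_+)$, and by \eqref{key} it can cross zero only upwards. So \eqref{E} says that all intermediate jumps on the Hugoniot curve exist and are not faster than the given one. This is Liu's condition.
\end{remark}

\begin{lemma}\label{lem:select}
At every $\zeta>\zeta_v$ with $\theta(\zeta)\ne0$, an admissible solution satisfies
\begin{equation}\label{S}\tag{S}
\theta\,H_k<0\qquad\text{for all $k$ with }0\le k/\theta<1 .
\end{equation}
Thus $\theta$ has the sign of $-H_0$, and it is the zero of $k\mapsto H_k$ closest to $0$ on that side. If $H_0(\zeta_1)=0$, the solution is a constant state of rest on $(0,\zeta_1)$.
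\end{lemma}
\begin{proof}
Suppose first that $\theta H_k>0$ at some $\zeta_1$, for some $k$ with $0<k/\theta(\zeta_1)<1$. Let $(\zeta_2,\zeta_1]$, with $\zeta_2\ge\zeta_v$, be the maximal interval on which $\theta/k>1$. By Lemma~\ref{lem:key},
\[
kH_k(\zeta)\ge kH_k(\zeta_1)>0\qquad\text{on }(\zeta_2,\zeta_1].
\]
If $\zeta_2>\zeta_v$, then $\theta_-/k\le1\le\theta_+/k$ at $\zeta_2$. Continuity or \eqref{E} then gives $kH_k(\zeta_2)\le0$, which is impossible. So $\zeta_2=\zeta_v$.

If $k<0$, then $\xi-u\ge\tanh|k|$ down to $\xi_v$. So $\ln\m$ stays bounded, contrary to \eqref{mass}.

If $k>0$, then $\zeta_v\ge k>0$ and $\Pi\ge H_k(\zeta_1)>0$ on $(\zeta_v,\zeta_1]$. On the other hand, $j\Pi$ vanishes at $\zeta_v$, because $\mathbf G$ is continuous and vanishes in the vacuum. By \eqref{sys},
\[
(j\Pi)'=j\psi+j'f\sinh w\le(d+1)j\psi .
\]
Near $\zeta_v$ the function $\psi$ is bounded, and $j$ is comparable to the increasing function $\m$. Hence $\Pi\le C(\zeta-\zeta_v)$, again a contradiction.

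We have shown that $\theta H_k\le0$ for $0\le k/\theta\le1$. If $H_k(\zeta_1)=0$ with $0\le k/\theta(\zeta_1)<1$, Lemma~\ref{lem:key} would give $\theta H_k>0$ just to the left of $\zeta_1$. This proves \eqref{S}.

Finally, $H_0$ and $H_0'+b_0H_0$ both have the sign of $-\theta$, so $H_0^2\exp(2\int b_0)$ is non-decreasing. If $H_0(\zeta_1)=0$, then $H_0$ and $\theta$ vanish on $(\zeta_v,\zeta_1]$. By \eqref{sys} the state is constant there, and $\m(\xi_v)=0$ forces $\zeta_v=0$.
\end{proof}

\subsection{Existence and uniqueness}\label{ss:exist}
The last two equations of \eqref{sys} have the form $\omega'=\mathbf R(\zeta,\psi,\theta)$ for $\omega=(\psi,\Pi)$. Rule \eqref{S} closes this system, and $j$ follows by integration. The next lemma applies to sonic states as well.

\begin{lemma}\label{lem:local}
Let a state with $\rho,T,w>0$ and $\theta_1\ne0$ satisfy \eqref{S} at $\zeta_1>0$. On some interval $[\zeta_1-\ell,\zeta_1]$ there is a solution of \eqref{sys} and \eqref{S} with this left limit at $\zeta_1$. Its jumps satisfy \eqref{E}, and $|\theta|$ is positive and non-decreasing in $\zeta$. Any two solutions of \eqref{sys} and \eqref{S} with this left limit agree near $\zeta_1$.
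\end{lemma}
\begin{proof}
Let $\theta_1>0$. For $\theta_1<0$ one reverses the signs of $k$, $\theta$ and $H_k$. Let $\mathcal X$ be the set of Lipschitz curves $\omega$ on $[\zeta_1-\ell,\zeta_1]$ with the given value at $\zeta_1$ and with $|\omega'-\mathbf R(\zeta_1,\psi_1,\theta_1)|\le\varepsilon$. It is complete in the supremum norm. Each $\omega\in\mathcal X$ defines functions $H_k^\omega$. By \eqref{key} at $k=\theta_1$ and continuity, we can fix $\varepsilon,c>0$ such that
\[
(H_k^\omega)'\le-c\qquad\text{for }\omega\in\mathcal X,\quad |k-\theta_1|\le\varepsilon,\quad \ell\le\varepsilon .
\]
Let $0<\delta<\min(\varepsilon,\theta_1)$. By \eqref{S}, $H_k^\omega<0$ for $0\le k\le\theta_1-\delta$ once $\ell$ is small. Therefore
\[
\theta^\omega(\zeta)=\min\{k\ge0:\ H_k^\omega(\zeta)\ge0\}
\]
lies in $(\theta_1-\delta,\theta_1]$. It is non-decreasing and left-continuous, and $\theta^\omega(\zeta_1)=\theta_1$.

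Let $\|\omega-\tilde\omega\|_\infty=h$. Then $|H_k^\omega-H_k^{\tilde\omega}|\le Ch$ for $|k-\theta_1|\le\varepsilon$. Hence $\theta^{\tilde\omega}(\zeta-Ch/c)\le\theta^\omega(\zeta)$, and the same holds with the two curves exchanged. So the lengths of corresponding sublevel sets differ by at most $Ch/c$, and
\[
\int|\theta^\omega-\theta^{\tilde\omega}|\,\dd\zeta\le C\delta h/c .
\]
For small $\delta$ and $\ell$, the map $\omega\mapsto\omega(\zeta_1)+\int_{\zeta_1}^\zeta\mathbf R(\cdot,\psi,\theta^\omega)$ thus sends $\mathcal X$ into itself with Lipschitz constant $O(\delta+\ell)<1$. Its fixed point solves \eqref{sys} and \eqref{S}. At a jump, \eqref{E} follows by passing to the limit from the right in \eqref{S}. Any other solution with the given left limit is a fixed point in $\mathcal X$ on a short enough interval.
\end{proof}

We record three properties of solutions of this kind.
\begin{itemize}
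\item[(a)] $\cS\ge0$ at all one-sided limits. This follows from \eqref{S} and $\partial_kH_k=\cP_w$.
\item[(b)] $\eta$ is non-increasing in $\zeta$. Indeed, the profile has locally bounded variation. By \eqref{sys}, \eqref{gibbs} and the chain rule for such functions, $\eta$ changes only by jumps. These have the right sign by \eqref{etajump} and \eqref{E}.
\item[(c)] $\theta$ is constant on no interval, by \eqref{key}. Fill each jump with the segment on which $\zeta$ and $\psi$ are fixed and $f=\psi/\cosh(\zeta-\theta)$. On this \emph{filled curve} $\zeta$ is a continuous monotone function of $\theta$, and the equation for $\psi$ gives
\begin{equation}\label{filled}
\dd\ln f=\tanh w\,\dd\theta .
\end{equation}
\end{itemize}

\begin{proof}[Proof of existence]
For $u_0=0$ take the constant state. Let $u_0\ne0$. For large $\zeta$ the outer solution satisfies \eqref{S}, because $\cP$ is strictly increasing for large $w$. There $|\theta|$ increases with $\zeta$, by \eqref{ode2}. Extend this solution, keeping \eqref{S}, \eqref{E} and the monotonicity of $|\theta|>0$, to a maximal interval $(\bar\zeta,\infty)$. Since $f\le\psi$, $\psi$ decreases inward and $\eta\ge\eta_0$, the profile is bounded. By monotonicity, $\theta,w,f$ have limits $\bar\theta,\bar w,\bar f$ as $\zeta\downarrow\bar\zeta$. Put $\bar\xi=\tanh\bar\zeta$.

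\emph{Case I: $\bar f=1$.} By \eqref{filled} this requires $u_0>0$. Here $T\to0$, so $\eta\ge\eta_0$ gives $\rho\to0$ and $\mathbf G\to0$. By \eqref{mass}, $\bar\theta=\bar\zeta$. We put the vacuum in $\xi<\bar\xi$.

\emph{Case II: $\bar f>1$.} By (a), $\bar w>0$. Then \eqref{mass} keeps $\m$ away from zero, so $\bar\zeta>0$. Let $\theta_1$ be the zero of $k\mapsto H_k(\bar\zeta)$ between $0$ and $\bar\theta$ that is closest to $0$. We have $u_0H_k(\bar\zeta)\le0$ on this whole interval, so the jump from $\bar\theta$ to $\theta_1$, possibly trivial, satisfies \eqref{E}.

The new state has $f_{\theta_1}>1$. This is clear if $u_0<0$. If $u_0>0$ and $f_{\theta_1}\le1$, then $\theta_1<\bar\theta$ and $\cP$ increases strictly near $\bar\zeta-\theta_1$. This would make $H_k(\bar\zeta)$ positive for $k$ slightly above $\theta_1$.

If $\theta_1\ne0$, Lemma~\ref{lem:local} contradicts maximality. So $\theta_1=0$, and we put this state of rest in $\xi<\bar\xi$.

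In both cases \eqref{G} holds. By (b) and Lemma~\ref{lem:min} the solution is admissible.
\end{proof}

\begin{proof}[Proof of uniqueness]
For $u_0=0$ use Lemmas~\ref{lem:outer} and~\ref{lem:select}. Let $u_0\neq0$. By Lemma~\ref{lem:outer}, any admissible solution agrees with the constructed one on a maximal interval $(\zeta_1,\infty)$. Suppose that $\zeta_1>\bar\zeta$. Then $\m>0$ at $\zeta_1$, and $j,\psi,\Pi$ agree there. The left limits agree by Lemma~\ref{lem:select}, and Lemma~\ref{lem:local} contradicts maximality. So the solutions agree on $(\bar\zeta,\infty)$. In Case I we have $\m(\bar\xi)=0$, which forces a vacuum inside. In Case II we have $H_0(\bar\zeta)=0$, and Lemma~\ref{lem:select} gives the state at rest.
\end{proof}

\subsection{The case $u_0\in(0,1)$: the critical velocity}\label{ss:crit}
We compare solutions at equal temperature. Parametrize the filled curve, including the part $s\le1$ and the final jump, by $\tau=-\ln f$. A dot denotes the right derivative in $\tau$. In Case I the curve ends at $\tau=0$. In Case II it ends at some $\tau<0$, where $\theta$ reaches $0$. By \eqref{ode2} and \eqref{filled},
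\begin{equation}\label{tau}
\dot\theta=-\nu,\quad \nu=\frac{s-u}{1-us};\qquad
\dot s=\Xi:=\frac{(1-us)(e_p-\nu^2)}{(d-1)u}\quad\text{for }s\le1 .
\end{equation}
The first equation holds on the whole curve, and $\nu=\coth w$ for $s>1$.

For $s>1$, call a point of the curve \emph{regular} if it is a left limit of the profile. All other points lie on a jump, and there $\dot\zeta=0$. At a regular point $(\hat\zeta,\hat\theta)$, \eqref{key} gives, as $\zeta\uparrow\hat\zeta$ and $k\to\hat\theta$,
\[
H_k(\zeta)=\cP_w\,(k-\hat\theta)-(d-1)q(\coth w-\coth\hat\zeta)(\zeta-\hat\zeta)+o\bigl(|k-\hat\theta|+|\zeta-\hat\zeta|\bigr).
\]
This vanishes for $k=\theta(\zeta\pm)$, and the filled curve lies between these two values. Using \eqref{P} and \eqref{tau}, we get at regular points
\begin{equation}\label{Lambda}
\dot\zeta=-\Lambda(w,\theta),\qquad \Lambda=\frac{(e_p-1)\sinh^2w-1}{d-1}\,(\coth w+\coth\theta)\ge0 .
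\end{equation}
At fixed $\tau$, in the region $\cS\ge0$, the function $\Lambda$ increases with $w$ and does not increase with $\theta$.

\begin{lemma}\label{lem:compare}
Take two solutions with the same $T_0$ and initial velocities $0<u_{0,1}<u_{0,2}$. At equal $\tau>-\ln f_0$ we have $\theta_2>\theta_1$ and $s_2<s_1$. Where $s_2>1$, let $\Delta_-$ and $\Delta_+$ be the smaller and the larger of $\theta_2-\theta_1$ and $\zeta_2-\zeta_1$. Then $\Delta_-$ is non-decreasing. Moreover,
\begin{equation}\label{gron}
\dot\Delta_+\le\Delta_+|\dot\zeta_2|/u_1
\end{equation}
unless the first solution has $H_k(\zeta_1)\ge0$ for some $k$ with $\inf\theta_2-\Delta_+\le k<0$.
\end{lemma}
\begin{proof}
\textbf{Step 1: $s_2\le1$.} We have $\partial_s\nu>0$, and for $s\le1$
\[
-(d-1)u^2\,\partial_u\Xi=e_p-s^2+(\nu-s)^2>0 .
\]
So both inequalities hold just after the start. Consider the first point where one of them fails. They cannot fail together, by uniqueness for \eqref{tau}. If only $\theta_2=\theta_1$, then $\dot\theta_2>\dot\theta_1$. If only $s_2=s_1$, then $\dot s_2<\dot s_1$. Both are impossible at a first contact. Hence the inequalities persist until $s_2$ is slightly larger than $1$.

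\textbf{Step 2: jumps.} In terms of $x=\sqrt{\psi^2-f^2}$ we have $\cP=x+Tf/x$. For two enthalpies $1<f_b<f_a<\psi$,
\[
(x_a+x_b)(\cP_b-\cP_a)=f_a^2-f_b^2+T_bf_b\Bigl(1+\frac{x_a}{x_b}\Bigr)-T_af_a\Bigl(1+\frac{x_b}{x_a}\Bigr).
\]
The right-hand side increases with $\psi$, since $x_a/x_b$ does.

Suppose that at $f=f_a$ solution $i$ is on a jump ending at $f_b$, while the other solution $l$ is regular and $w_l\le w_i$. Then $\psi_l\le\psi_i$. By \eqref{E} we have $\cP_b\le\cP_a$ for $\psi=\psi_i$, hence also for $\psi=\psi_l$. So solution $l$ has $H_k(\zeta_l)\ge0$ at $k=\zeta_l-\operatorname{arcosh}(\psi_l/f_b)<\theta_l$. By \eqref{S} this $k$ is negative, and $\psi_l\le\psi_i$ gives
\begin{equation}\label{krange}
\inf\theta_i+\zeta_l-\zeta_i\le k<0 .
\end{equation}

\textbf{Step 3: $\Delta_-$.} It suffices to show that $\dot\Delta_-\ge0$ while $\Delta_->0$. If $\Delta_-=\theta_2-\theta_1$, then $w_2\ge w_1$, so $\dot\theta_2\ge\dot\theta_1$. If $\Delta_-=\zeta_2-\zeta_1$, then $w_2\le w_1$. When solution 2 is on a jump, $\dot\zeta_2=0\ge\dot\zeta_1$. When it is regular, so is solution 1, because \eqref{krange} is impossible for $(i,l)=(1,2)$. Then \eqref{Lambda} gives $\dot\zeta_2\ge\dot\zeta_1$.

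\textbf{Step 4: $\Delta_+$.} If $\Delta_+=\theta_2-\theta_1$, then $w_2\le w_1$, so $\dot\theta_2\le\dot\theta_1$. If $\Delta_+=\zeta_2-\zeta_1$, then $w_1\le w_2$. When solution 1 is on a jump, $\dot\zeta_2\le0=\dot\zeta_1$. When it is regular and solution 2 is on a jump, \eqref{krange} is the stated exception. When both are regular,
\[
\Lambda(w_1,\theta_1)\le\Lambda(w_2,\theta_1)\le\frac{u_2}{u_1}\Lambda(w_2,\theta_2).
\]
Since $u_2-u_1\le\Delta_+$, this gives \eqref{gron}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Negative velocities lead to Case II. Let $\mathcal A$ be the set of $u_0\in(0,1)$ in Case II, and $\mathcal B$ the set in Case I with $\bar\xi>0$. Neither depends on $\rho_0$.

If solution 1 in Lemma~\ref{lem:compare} is in Case I, then $\theta_2$ cannot reach $0$ at a negative $\tau$. So solution 2 is in Case I too, and the monotonicity of $\Delta_-$ gives $\bar\xi_2>\bar\xi_1$. It remains to show that $\mathcal A$ is non-empty and that $\mathcal A$ and $\mathcal B$ are open. Then $\mathcal A=(0,u_*)$ and $\mathcal B=(u_*,1)$. This last connectedness step is the one used in \cite{ChenLai,RTX}.

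Fix a solution and a parameter $\tau_0$ at which $s$ is slightly larger than $1$. For nearby initial velocities the solutions are outer solutions up to $\tau_0$, so $\Delta_+(\tau_0)$ is arbitrarily small. As long as $u_1\ge c>0$ and \eqref{gron} holds,
\begin{equation}\label{gron2}
\Delta_+(\tau)\le\Delta_+(\tau_0)\exp\bigl(\zeta_2(\tau_0)/c\bigr).
\end{equation}

Let $u_{0,2}\in\mathcal B$, so that $\inf\theta_2>0$. While $\Delta_+\le\frac12\inf\theta_2$, the exception in Lemma~\ref{lem:compare} cannot occur and $\theta_1\ge\frac12\inf\theta_2$. By \eqref{gron2} this persists for all $\tau$ if $u_{0,1}$ is close to $u_{0,2}$. So $\mathcal B$ is open.

The quantity $E-\xi M=\psi/\cosh\zeta$ increases inward, by \eqref{sys}. Its final value exceeds $1$ in Case II and equals $1/\cosh\bar\zeta\le1$ in Case I. Thus $u_0\in\mathcal A$ if and only if it exceeds $1$ somewhere. For small $u_0$ its value at $\xi=1$ is close to $f_0>1$, so $\mathcal A\ne\emptyset$.

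Let $u_{0,1}\in\mathcal A$. Choose $\tau_1>\tau_0$ at which $\zeta_1>\bar\zeta_1$ and $\psi_1/\cosh\zeta_1>1$. On $[\tau_0,\tau_1]$, both $u_1$ and $-H_0(\zeta_1)$ have positive lower bounds. So the exception cannot occur there while $\Delta_+$ is small. By \eqref{gron2}, $\psi_2/\cosh\zeta_2>1$ at $\tau_1$ if $u_{0,2}$ is close to $u_{0,1}$. So $\mathcal A$ is open.

Finally, $\nu\le\sqrt{f_0/T}$ on the whole curve. For $s\le1$ this follows from $\nu\le1$. At one-sided limits with $s>1$ it follows from (a) and $e_p<f/T$. It persists along a jump, where $w$ increases and $T$ decreases. Hence $\theta$ drops by at most $\sqrt{f_0}\int_0^{T_0}c_pT^{-1/2}\dd T$. If this is finite, all $u_0$ close to $1$ belong to $\mathcal B$.
\end{proof}

\subsection{Gases with property (C)}\label{ss:convex}
\begin{lemma}\label{lem:convex}
Assume \textup{(C)}, and consider a self-similar entropy solution on $(\xi_v,\infty)$.
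\begin{itemize}
\item[\textup{(i)}] It is admissible. Each jump has a supersonic right state and a subsonic left state, with $\theta_->\theta_+$ and $\eta_->\eta_+$.
\item[\textup{(ii)}] A sonic one-sided limit has $u=0$.
\item[\textup{(iii)}] On a smooth arc with $Mn<0$, $M$ cannot tend to $0$ at an endpoint in $(\xi_v,1)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) At fixed $\psi$, $\cS=\kappa\psi^2\tanh^2w-1$ increases strictly with $w$. So $\cP$ decreases strictly up to the sonic value of $w$ and increases strictly afterwards. Hence at most two states share the same $(j,\psi,\Pi)$. If there are two, one is subsonic and one supersonic, and by \eqref{etajump} the subsonic one has larger entropy. Thus $(\mathbf G,\eta)$ determines the state. As $\eta$ is monotone, the compactness in Lemma~\ref{lem:min} yields one-sided limits. At a jump, $\eta_-\ge\eta_+$ fixes the order of the two states, and \eqref{E} follows.

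(ii) By (i) the profile is continuous at such a point $\zeta_1$, and $H_k(\zeta_1)\le0$ for all $k$. Suppose that $\theta(\zeta_1)\ne0$. By \eqref{key}, $H_k'(\zeta)$ has a fixed strict sign for $(k,\zeta)$ near $(\theta(\zeta_1),\zeta_1)$. So $H_k(\zeta)<0$ on one side of $\zeta_1$ for all these $k$. This contradicts $H_{\theta(\zeta)}(\zeta)=0$.

(iii) Put $z=-n/M>0$ and $\lambda=\ln|M|$. From \eqref{ode} and \eqref{ode2},
\begin{equation}\label{ns}
n_s=-s\beta E_s-2\kappa LM-2s,\qquad
s\beta:=2\kappa L(s^2-1)-\frac{L^3}{f}\frac{\dd\kappa}{\dd f}\ge2\kappa L(s^2-1).
\end{equation}
Since $\dd s/\dd\lambda=-n/((d-1)s)$, we obtain
\begin{equation}\label{z}
\frac{\dd z}{\dd\lambda}=\beta+\frac{3-d}{d-1}\,z-\frac{2\kappa Ln}{(d-1)s}.
\end{equation}
If $M\to0$, then $n\to0$, for otherwise \eqref{ode} would give $M\equiv0$. As $d\le3$, it follows that $\dd z/\dd\lambda\ge c>0$ as $\lambda\to-\infty$. This contradicts $z>0$.
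\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Uniqueness follows from (i). Let $u_0\ne0$. By (a), (i) and (ii), the solution is smooth and supersonic on $(\bar\xi,\infty)$. If $u_0>0$, a jump at $\bar\xi$ would have $\theta_-<\theta_+$, contrary to (i). If $u_0<0$, there is a jump at $\bar\xi$ by (iii).
\end{proof}

\section{Uniqueness without symmetry}\label{sec:all}
\begin{theorem}\label{thm:all}
Assume \textup{(C)}.
\begin{itemize}
\item If $u_0\ge0$, every weak solution that satisfies \eqref{min} equals the self-similar one. This covers all renormalized entropy solutions and all radial entropy solutions.
\item If $u_0<0$, there are infinitely many renormalized entropy solutions.
\end{itemize}
\end{theorem}

\begin{proof}[Proof for $u_0\ge0$]
Bars, and the letters $E,M$, now refer to the self-similar solution. In its vacuum region we put $\bar f=1$ and $\bar u=\xi$. Then $E,M,\bar p$ are continuous, monotone and piecewise $C^1$ in $\xi$, with $M\ge0$, $M_\xi\ge0$ and $E_\xi=\xi M_\xi$. They are smooth in $s$ near $s=0$. Hence $\bar X$, $\bar f^{\,2}$ and $\bar p$ are bounded and locally of class $W^{1,1}$ up to $t=0$. After a cut-off they are valid test functions for a bounded weak solution.

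We have $\bar X_\alpha=\partial_\alpha\Psi$ with $\Psi=tE-rM$. This potential is concave: for a vector $W$ with radial and tangential parts $W^r$ and $W^\perp$,
\[
\cQ(W):=-W^\alpha W^\beta\partial_\alpha\partial_\beta\Psi=\frac{M_\xi}{t}\,(W^r-\xi W^0)^2+\frac Mr\,|W^\perp|^2\ge0 .
\]
Write $y=\rho/f$, so that $V^\alpha=yX^\alpha$ and $T^{\alpha\beta}=yX^\alpha X^\beta-pg^{\alpha\beta}$. Use \eqref{euler}, $\bar f^{\,2}=\bar X^\alpha\bar X_\alpha$ and $\dd\bar p=\frac12\bar y\,\dd\bar f^{\,2}$. The current \eqref{J} then satisfies, in distributions and with zero initial value,
\[
\partial_\alpha J^\alpha=-y\,\cQ(X-\bar X)+(y-\bar y)\,\cQ(\bar X)-(p-\bar p)\,\partial_\alpha\bar X^\alpha .
\]
Where $\bar\rho=0$ we have $\Psi=\sqrt{t^2-r^2}$, $\cQ(\bar X)=0$ and $\partial_\alpha\bar X^\alpha=d/\Psi>0$. So the right-hand side is non-positive there.

Where $\bar\rho>0$, the equation $\partial_\alpha(\bar y\bar X^\alpha)=0$ and \eqref{isen} give $\partial_\alpha\bar X^\alpha=\bar\kappa\,\cQ(\bar X)$. Therefore
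\[
\partial_\alpha J^\alpha=-y\,\cQ(X-\bar X)-\bigl[\bar y+\bar\kappa(p-\bar p)-y\bigr]\cQ(\bar X).
\]
At fixed $p$, $y=p/(Tf)$ decreases with $\eta$. By \eqref{isen} and (C), $y(\cdot,\eta_0)$ is concave. So \eqref{min} gives $y\le y(p,\eta_0)\le\bar y+\bar\kappa(p-\bar p)$, also for $p=0$.

Hence $\partial_\alpha J^\alpha\le0$ everywhere. Testing with $(R-2t-r)_+$ yields
\[
\iint_{2t+r<R}(2J^0+J^r)\,\dd\mathbf x\,\dd t\le0\qquad\text{for all }R>0 .
\]
By Lemma~\ref{lem:J} the integrand is positive wherever the two solutions differ, and it vanishes elsewhere.
\end{proof}

\begin{proof}[Proof for $u_0<0$]
We use \cite[Prop.~3.3 in the arXiv numbering]{DLS} with the zero subsolution. For each $\delta>0$ and each open cube in $\R\times\R^d$, it gives a field $\mathbf v$ with $|\mathbf v|=\delta$ a.e.\ in the cube, $\mathbf v=0$ outside, and
\begin{equation}\label{wild}
\dv\mathbf v=0,\qquad \partial_t\mathbf v+\dv\Bigl(\mathbf v\otimes\mathbf v-\frac{|\mathbf v|^2}{d}I\Bigr)=0\qquad\text{in }\mathcal D'(\R^{1+d}).
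\end{equation}
Summing over disjoint dyadic cubes gives the same statement for any open set.

The outer solution is supersonic at the shock $\bar\zeta$, so it extends smoothly a little beyond. Let $j,\psi,\Pi,H_0$ refer to this extension. For $\zeta$ near $\bar\zeta$ and small $\delta$, put $\Gamma_\delta=(1-\delta^2)^{-1/2}$ and
\[
\rho_1=\frac{j}{\Gamma_\delta\sinh\zeta},\qquad f_1=\frac{\psi}{\Gamma_\delta(1+\delta^2/d)\cosh\zeta},\qquad p_1=\rho_1T(f_1),
\]
\[
\rho_*=\rho_1\Gamma_\delta,\qquad e_*=\rho_1f_1\Gamma_\delta^2-p_1,\qquad p_*=p_1+\rho_1f_1\Gamma_\delta^2\delta^2/d .
\]
A medium at rest with density $\rho_*$, energy $e_*$ and pressure $p_*$ satisfies the jump conditions for $j$ and $\psi$ on the ray $\zeta$. The third condition is $\Pi-\psi\tanh\zeta-p_*/j=0$. For $\delta=0$ it reads $H_0(\zeta)=0$, and $H_0'(\bar\zeta)>0$ by \eqref{key}. So it has a root $\zeta_\delta$, with $\zeta_\delta\to\bar\zeta$ as $\delta\to0$.

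In the cone $\mathcal C=\{r<t\tanh\zeta_\delta\}$ take the state $(\rho_1,\mathbf v,T(f_1))$, where $\mathbf v$ solves \eqref{wild} and $|\mathbf v|=\delta\mathbf 1_{\mathcal C}$. Outside take the outer solution. In $\mathcal C$, the fields $V^\alpha$ and $T^{\alpha\beta}$ differ from those of the medium at rest by terms that are divergence free in $\R^{1+d}$, by \eqref{wild}. So this is a weak solution.

For small $\delta$ its entropy $\eta_1$ in $\mathcal C$ exceeds $\eta_0$, by Lemma~\ref{lem:convex}(i). Then $\chi(\eta-\eta_0)V^\alpha=\chi(\eta_1-\eta_0)\rho_*(\mathbf 1_{\mathcal C},\mathbf v)$, and \eqref{entropy} follows from $\partial_t\mathbf 1_{\mathcal C}\ge0$. Different values of $\delta$ give different solutions.
\end{proof}

\section{The spherical piston problem}\label{sec:piston}
Let a sphere $r=\alpha t$ expand into gas at rest, so that $u_0=0$. We seek self-similar entropy solutions in $\xi>\alpha$ with no mass flux through the piston, that is, $\m(\alpha+)=0$. For $D=3$ and $D=5$ this problem is treated in \cite[Thm.~2]{RTX}. The argument there shows that every piston speed comes from some shock speed. Step 3 below proves that it comes from only one.

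\begin{theorem}[Spherical piston]\label{thm:piston}
Assume \textup{(C)}. For every $\alpha\in(0,1)$ the piston problem has exactly one self-similar entropy solution. It consists of one shock followed by a smooth compression with $u(\alpha)=\alpha$. The shock speed increases strictly with $\alpha$.
\end{theorem}
\begin{proof}
\textbf{Step 1: structure.} The proofs of Lemmas~\ref{lem:min}, \ref{lem:outer} and~\ref{lem:convex} apply here, with $\xi_v\ge\alpha$. Take a one-sided limit with $u\ne0$. If it is supersonic, follow the profile outward. Then $|M|$ grows, so by Lemma~\ref{lem:convex}(i),(ii) the profile stays smooth and supersonic up to $s=0$. This contradicts $u_0=0$.

So the limit is subsonic. In the same way the profile stays smooth and subsonic inward, down to $\xi_v$. By \eqref{mass}, $u>0$ on this arc. Thus $p$ grows inward, and the continuity of $G_2=G_1M-sp$ forces $\xi_v=\alpha$.

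On an interval where $u=0$ the state is constant, and $u\equiv0$ is incompatible with $\m(\xi_v)=0$. Hence the solution is a subsonic arc joined to the initial state. By Lemma~\ref{lem:convex}(iii) the junction is a shock.

\textbf{Step 2: the piston speed.} Let $\sigma$ be the rapidity of the shock. The initial state is supersonic exactly when $\sigma>\sigma_0$, where $\coth\sigma_0=s_0:=\sqrt{e_p(T_0)}$. Since $\cP\to\infty$ as $w\to0$, there is then a unique subsonic left state. It has $u>0$ and depends smoothly on $\sigma$.

Solve \eqref{ode} from this state. While $L\ge0$, the quantities $E,M,f,u$ increase with $s$. Also $L_s=(1-s^2)E_s-M<-M$, and $n_s<0$ by \eqref{ns}. So the solution stays subsonic and reaches $L=0$ transversally at some $s=1/\alpha(\sigma)$. We show that $\alpha(\sigma)$ is an increasing bijection of $(\sigma_0,\infty)$ onto $(0,1)$.

\textbf{Step 3: monotonicity.} Differentiate in $\sigma$ at fixed $\zeta$, and put $A=\partial_\sigma\ln\psi$ and $B=\partial_\sigma(\ln j+\eta)$. By \eqref{isen} and \eqref{sys},
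\begin{equation}\label{AB}
B=e_pA+(\coth w-e_p\tanh w)\,w_\sigma,\qquad A'=\frac{w_\sigma}{\cosh^2w},\qquad B'=-\frac{d\cdot w_\sigma}{\sinh^2w}.
\end{equation}
The bracket is positive because the flow is subsonic.

At $\zeta=\sigma$ we have $j=\rho_0\sinh\sigma$, $\psi=f_0\cosh\sigma$ and $\Pi=f_0\sinh\sigma+T_0/\sinh\sigma$. Insert these into \eqref{gibbs} and use the jump condition $\psi(\tanh\sigma-\tanh w)=(p-p_0)/j$. This gives $\eta_\sigma=(1-p_0/p)(\coth w-\coth\sigma)$. With \eqref{sys} we find, at the shock,
\[
A=\tanh\sigma-\tanh w>0,\qquad B=-\Bigl(d-1+\frac{p_0}p\Bigr)(\coth w-\coth\sigma)<0 .
\]
While $B<0<A$, \eqref{AB} gives $w_\sigma<0$, so $A$ increases and $B$ decreases inward. Hence these signs persist, and $w_\sigma\le-c\tanh w$ with $c>0$.

At the piston $w$ has a simple zero with $w'>0$. So $B'$ is not integrable there, and $B\to-\infty$. If $w_\sigma$ vanished at the piston, the first formula in \eqref{AB} would keep $B$ bounded. Thus $w_\sigma<0$ there, and $\dd\alpha/\dd\sigma>0$.

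\textbf{Step 4: range.} Behind the shock $\coth^2w>\inf e_p>1$, so $\alpha>\tanh(\sigma-w)\to1$ as $\sigma\to\infty$.

As $\sigma\downarrow\sigma_0$, the left state tends to the initial state, so its value $M_1$ of $M$ tends to $0$. While $s\le2s_0$ and $M\le1/(4s_0)$, we have $L\ge\frac12$, $|n|\le4s_0^2$ and $f$ bounded. Hence $\beta\ge\beta_0>0$ uniformly, and \eqref{z} gives
\[
\beta_0\,M\ln(M/M_1)\le Mz\le4s_0^2 .
\]
So $M\to0$ uniformly for $s\le2s_0$, and the state at $s=2s_0$ tends to the initial state. That state is a non-sonic solution of \eqref{ode} on $[2s_0,\infty)$ with $L=f_0$. By continuous dependence, $\alpha\to0$.
\end{proof}

\section{Conclusion}
The radial Riemann problem has a unique admissible self-similar solution for every generalized Synge energy, and a single critical velocity decides whether a vacuum forms. Neither fact depends on convexity. For every number of degrees of freedom, the expanding flows are unique among all bounded renormalized entropy solutions, while the converging flows are not. For $u_0<0$ we have not decided whether the solution is unique among radial entropy solutions that are not self-similar. Theorems~\ref{thm:convex}--\ref{thm:piston} are proved only under (C).

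\appendix
\section{Estimates for the generalized Synge energy}\label{app:eos}
\begin{proof}[Proof of Proposition~\ref{prop:eos}]
We use $K_2(z)/z=\int_1^\infty e^{-zx}x\sqrt{x^2-1}\,\dd x$.

\emph{Gases with $D\ge3$.} Integration in $\mathcal I$ gives
\[
Z=C_a\,\gamma^{-a-1}\int_1^\infty e^{-\gamma x}x^{-a}\sqrt{x^2-1}\,\dd x ,
\]
and this also holds for $D=3$ with $a=-1$. Let $Y=\gamma(x-1)$ have the probability density proportional to $e^{-y}\sqrt{y(y+2\gamma)}\,(y+\gamma)^{-a}$ on $(0,\infty)$, and let $\bar Y=\Ex Y$. Differentiating $\ln Z$ gives
\[
c_v=a+1+\Var Y,\qquad Tc_v'=\Ex(Y-\bar Y)^3-2\Var Y .
\]
For every polynomial $\varphi$, integration by parts gives
\[
\Ex\bigl[(Y-h(Y))\varphi(Y)\bigr]=\Ex\bigl[Y\varphi'(Y)\bigr],\qquad
h(y)=\frac32+\frac{y}{2(y+2\gamma)}-\frac{ay}{y+\gamma}\le3 .
\]
The choices $\varphi=1$, $y-\bar Y$ and $(y-\bar Y)^2$ yield
\[
\bar Y=\Ex h,\qquad \Var Y=\bar Y+\operatorname{Cov}(h,Y),\qquad Tc_v'=\Ex\bigl[(h-\bar Y)(Y-\bar Y)^2\bigr].
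\]
The choice $\varphi=y$ yields $\Ex Y^2\le4\bar Y\le12$, so $c_v$ is bounded.

If $a\le0$, then $h$ is increasing and at least $\frac32$, so $\Var Y\ge\bar Y\ge\frac32$. If $a>0$, then $h<2$. In both cases $c_v>1$ and $h-\bar Y\le2$. Hence $Tc_v'\le2c_v<c_vc_p$.

\emph{Arbitrary $\mu$.} The function $Z$ is the Laplace transform of a measure in the energy $\mathcal E=(1+\mathcal I)x$ whose support has minimum $1$. So $\Phi=\Ex\mathcal E$ is smooth, $\Phi(0+)=1$ and $c_v=\Var(\gamma\mathcal E)$. Given $\mathcal I$, the variable $\gamma\mathcal E$ has the monatomic law with parameter $\gamma^*$. Its conditional mean is $3+\gamma^*K_1(\gamma^*)/K_2(\gamma^*)>3$, and its conditional variance is at least $\frac32$ by the case $a=-1$. Therefore $f>4T$, $c_v\ge\frac32$ and $e_p>\frac{12}5$. This proves (H).

\emph{Property \textup{(C)}.} From $\kappa=c_v/(c_pTf)-f^{-2}$ we get, for $D\ge3$,
\[
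T^2f\,\frac{\dd\kappa}{\dd T}=\frac{Tc_v'-c_vc_p}{c_p^2}-\frac Tf\Bigl(c_v-\frac{2c_pT}f\Bigr)<0,
\]
because $Tc_v'<c_vc_p$ and $2c_pT/f<c_p/2<c_v$.
\end{proof}

\begin{remark}
Genuine nonlinearity, $(e+p)e_{pp}<2e_p(e_p-1)$, is equivalent to
\[
\frac{Tc_v'}{c_vc_p}+\frac{3c_pT}f<2c_v+1 .
\]
Take $\mu=\delta_0+N\delta_1$ and a large $\gamma$. Choose $N$ so that at this $\gamma$ the second term of $Z$ is $\gamma^{-2}$ times the first. The asymptotic expansion of $K_2$ gives $c_v=\frac52+o(1)$ and $Tc_v'=\gamma(1+o(1))$, so the inequality fails. Thus Theorem~\ref{thm:main} does cover non-convex gases.
\end{remark}

\section{Auxiliary proofs}\label{app:aux}
\begin{proof}[Proof of Lemma~\ref{lem:J}]
If $\rho=0$, then $J=\bar p\bar X$ with $\bar p>0$. Otherwise, work in the rest frame of $\bar U$, with $U=(\cosh\vartheta,\sinh\vartheta,0,\dots)$ and $y=\rho/f$. Only $J^0$ and $J^1$ can be non-zero, and
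\[
\frac{J^0\pm J^1}{\bar f}=\frac y2\bigl(fe^{\pm\vartheta}-\bar f\bigr)^2+y\mathcal R,\qquad
\mathcal R=\frac{f^2}2+\frac{\bar p-p}y-\frac{\bar f^{\,2}}2 .
\]
By \eqref{isen}, $\frac12f(\cdot,\eta)^2$ has derivative $1/y$ and is strictly concave in $p$. At fixed $p>0$, $f$ increases strictly with $\eta$, and $f(0,\eta)=1$. So
\[
\mathcal R\ge\tfrac12\bigl(f(\bar p,\eta)^2-\bar f^{\,2}\bigr)\ge0,
\]
and $\mathcal R=0$ only if $p=\bar p$ and $\eta=\bar\eta$. In that case $f=\bar f$ and $\vartheta\ne0$. In all cases $J^0\pm J^1>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:min}]
For a radial solution, conservation of mass gives a locally Lipschitz function $\mathsf M(t,r)$ with
\[
\mathsf M_r=r^{d-1}\rho\Gamma,\qquad \mathsf M_t=-r^{d-1}\rho\Gamma u,\qquad \mathsf M(0,r)=\rho_0\Gamma_0r^d/d .
\]
It satisfies $V^\alpha\partial_\alpha\mathsf M=0$ and $\mathsf M(t,r)\ge\mathsf M(0,r-t)$ for $r\ge t$. We may therefore test \eqref{entropy} with $\varphi_1(t)\varphi_2(\mathsf M)$, where $\varphi_1\ge0$ is non-increasing with compact support and $0\le\varphi_2\in C^1_c(0,\infty)$. Using a countable dense family of $\varphi_2$, we find that for a.e.\ $t$
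\[
\int\rho\Gamma(\eta-\eta_0)\,\varphi_2(\mathsf M)\,\dd\mathbf x\ge0\qquad\text{for all such }\varphi_2 .
\]
Let $\varphi_2$ approach the indicator of $(\mathsf M(t,r_1),\mathsf M(t,r_2))$. Then $\rho\Gamma(\eta-\eta_0)$ has non-negative integral over every shell $r_1<r<r_2$. This proves \eqref{min}.

For a self-similar solution, $G_1=\rho\Gamma(1-su)$ is continuous and positive on $[0,1/\xi_v)$. So $\rho$ is locally bounded below there, and by \eqref{min} so is $T$. This is the compactness statement.

In $t>0$, inequality \eqref{entropy} reads $(\m\chi)_\xi\le\m_\xi\chi$ with $\chi=\chi(\eta-\eta_0)$. On $(\xi_v,\infty)$ this means that $\chi$ is non-increasing. Conversely, let $\eta\ge\eta_0$ be non-increasing. Then $\rho\eta$ is bounded. There is no contribution from $\xi_v$, since $0\le\eta-\eta_0\le C-\ln\m$ nearby. The contribution from $t=0$ has the right sign, since $\chi\ge0$. Hence \eqref{entropy} holds for every $\chi$.
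\end{proof}

\begin{thebibliography}{99}
\bibitem{Bressan} A.~Bressan, Unique solutions for a class of discontinuous differential equations, \emph{Proc. Amer. Math. Soc.} 104 (1988).
\bibitem{ChenChen} G.-Q.~Chen, J.~Chen, Stability of rarefaction waves and vacuum states for the multidimensional Euler equations, \emph{J. Hyperbolic Differ. Equ.} 4 (2007).
\bibitem{ChenLi} G.-Q.~Chen, Y.~Li, Relativistic Euler equations for isentropic fluids: stability of Riemann solutions with large oscillation, \emph{Z. Angew. Math. Phys.} 55 (2004).
\bibitem{ChenLai} J.~Chen, G.~Lai, Self-similar solutions of the spherically symmetric Euler equations for general equations of state, arXiv:2003.10256.
\bibitem{CDK} E.~Chiodaroli, C.~De Lellis, O.~Kreml, Global ill-posedness of the isentropic system of gas dynamics, \emph{Comm. Pure Appl. Math.} 68 (2015).
\bibitem{Dafermos} C.~M.~Dafermos, The second law of thermodynamics and stability, \emph{Arch. Ration. Mech. Anal.} 70 (1979).
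\bibitem{DLS} C.~De Lellis, L.~Sz\'ekelyhidi Jr., On admissibility criteria for weak solutions of the Euler equations, \emph{Arch. Ration. Mech. Anal.} 195 (2010); arXiv:0712.3288.
\bibitem{DiPerna} R.~J.~DiPerna, Uniqueness of solutions to hyperbolic conservation laws, \emph{Indiana Univ. Math. J.} 28 (1979).
\bibitem{ER} V.~Elling, J.~Roberts, Steady self-similar inviscid flow, arXiv:1104.0331.
\bibitem{FKV} E.~Feireisl, O.~Kreml, A.~Vasseur, Stability of the isentropic Riemann solutions of the full multidimensional Euler system, \emph{SIAM J. Math. Anal.} 47 (2015).
\bibitem{HWY} F.~Huang, X.~Wu, Q.~Yuan, Viscous asymptotic profiles and global dynamics of piston-driven spherical shocks, arXiv:2612.10397.
\bibitem{KKMM} C.~Klingenberg, O.~Kreml, V.~M\'acha, S.~Markfelder, Shocks make the Riemann problem for the full Euler system in multiple space dimensions ill-posed, arXiv:1912.13074.
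\bibitem{Lai} G.~Lai, Self-similar solutions of the radially symmetric relativistic Euler equations, \emph{European J. Appl. Math.} 31 (2020).
\bibitem{Liu} T.-P.~Liu, The entropy condition and the admissibility of shocks, \emph{J. Math. Anal. Appl.} 53 (1976).
\bibitem{PR} S.~Pennisi, T.~Ruggeri, Relativistic extended thermodynamics of rarefied polyatomic gas, \emph{Ann. Physics} 377 (2017).
\bibitem{RTX} T.~Ruggeri, F.~Thein, Q.~Xiao, Self-similar radially symmetric solutions of the relativistic Euler equations with Synge energy, arXiv:2511.18971.
\bibitem{RXZ} T.~Ruggeri, Q.~Xiao, H.~Zhao, Nonlinear hyperbolic waves in relativistic gases of massive particles with Synge energy, \emph{Arch. Ration. Mech. Anal.} 239 (2021); see also arXiv:2001.04128.
\bibitem{Synge} J.~L.~Synge, \emph{The Relativistic Gas}, North-Holland, Amsterdam, 1957.
\bibitem{Taylor} G.~I.~Taylor, The air wave surrounding an expanding sphere, \emph{Proc. Roy. Soc. London A} 186 (1946).
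\bibitem{ZZ} T.~Zhang, Y.~Zheng, Axisymmetric solutions of the Euler equations for polytropic gases, \emph{Arch. Ration. Mech. Anal.} 142 (1998).
\end{thebibliography}
\end{document}
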